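\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vvv}{|\!|\!|}

\title[Mather sets under optimal regularity]{Mather sets for matrix cocycles under optimal regularity hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A theorem of I.~D.~Morris describes the fastest-growing products of a compact set of matrices in terms of a closed invariant set of sequences, the Mather set. We extend this theorem to products in which each matrix depends on the whole future of the sequence, and we determine how fast that dependence must decay. No invertibility, irreducibility or bunching is assumed. Over general compact alphabets the exact requirement is exponential decay of variations. Over a finite alphabet, and for regularly behaved $\varepsilon$, the theorem holds for all cocycles with variations $O(e^{-n\varepsilon(n)})$ if and only if $\varepsilon(2)+\varepsilon(2^2)+\varepsilon(2^{2^2})+\cdots$ diverges. Under the same hypotheses, products exceed the maximal exponential growth rate by at most a polynomial factor.
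\end{abstract}
\maketitle

\section{Introduction}

Let $\{A_i\colon i\in\cI\}$ be a compact set of $d\times d$ complex matrices. Its \emph{joint spectral radius}, introduced by G.-C.~Rota and G.~Strang \cite{RS}, is the number
\[\lim_{n\to\infty}\sup\left\{\|A_{x_n}\cdots A_{x_1}\|^{\frac1n}\colon x_1,\ldots,x_n\in\cI\right\}.\]
Its logarithm is the largest top Lyapunov exponent of a shift-invariant measure on $\cI^{\mathbb N}$, and the union of the supports of the measures which attain it is called the \emph{Mather set}. I.~D.~Morris \cite[Theorem 2.3]{Mo} proved a structure theorem for this set. Its central assertion, known as the \emph{subordination principle}, is that every invariant measure carried by the Mather set has maximal exponent. Mather sets have since been used, for example, to bound the entropy of maximising measures \cite{BR}.

In Morris's theorem each matrix is determined by one symbol. Two earlier results allow dependence on infinitely many symbols. T.~Bousch \cite{Bo} proved the subordination principle for positive scalar functions whose logarithms satisfy the Walters condition. In higher dimensions, J.~Bochi and E.~Garibaldi \cite{BG} proved it, together with a polynomial bound on normalised products, for invertible H\"older cocycles over transitive hyperbolic homeomorphisms which satisfy a strong fibre-bunching condition, meaning that the matrices are sufficiently close to conformal. In the opposite direction, the principle fails for some pairs of operators on Hilbert space \cite{Mo3}.

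In this article we keep the one-sided shift and the possibly singular matrices of \cite{Mo}, and ask exactly how much regularity the structure theorem needs. Theorem~\ref{struc} proves it with no bunching hypothesis and, for finite alphabets, for a class of cocycles strictly larger than the H\"older class. Theorem~\ref{sharp} shows that these regularity hypotheses are optimal, already in dimension one.

\section{Notation and statement of main theorems}

Let $\cI$ be a compact metric space and let $\sigma$ be the shift on $\Sigma:=\cI^{\mathbb N}$. We write $|w|$ for the length of a word $w$, and $x|n$ for the word $x_1\cdots x_n$. Juxtaposition denotes concatenation, and $w^\infty$ is the periodic sequence $www\cdots$. Vectors and matrices carry the Euclidean norm and its operator norm, $\rho$ is the spectral radius, and $\log0:=-\infty$. For a continuous map $A\colon\Sigma\to\Mat_d(\mathbb C)$ put
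\[\cL_A(x,n):=A(\sigma^{n-1}x)\cdots A(x),\qquad \varrho(A):=\lim_{n\to\infty}\sup_x\|\cL_A(x,n)\|^{\frac1n},\]
\[\var_nA:=\sup\{\|A(x)-A(y)\|\colon x|n=y|n\}.\]
An invariant Borel probability measure $\mu$ is \emph{maximising} if
\[\inf_{n\ge1}\frac1n\int\log\|\cL_A(x,n)\|\,d\mu(x)=\log\varrho(A).\]
The maximising measures form a nonempty compact convex set \cite[Theorem A.3, Proposition A.5]{Mo}. The \emph{Mather set} $Z_A$ is the union of their supports. A point $x$ is \emph{weakly extremal} if $\|\cL_A(x,n)\|^{1/n}\to\varrho(A)$, and \emph{strongly extremal} if $\inf_n\varrho(A)^{-n}\|\cL_A(x,n)\|>0$.

Define $\tau_0:=1$ and $\tau_{j+1}:=2^{\tau_j}$. A \emph{regular rate} is a nonincreasing function $\varepsilon\colon\mathbb N\to(0,\infty)$ such that $\varepsilon(2^n)/\varepsilon(n)\to1$. Our main result is the following.

\begin{theorem}\label{struc}
Let $A\colon\Sigma\to\Mat_d(\mathbb C)$ be continuous with $\varrho:=\varrho(A)>0$. Assume that either
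\begin{enumerate}
\item[(a)] $\var_nA=O(e^{-\theta n})$ for some $\theta>0$, or
\item[(b)] $\cI$ is finite and $\var_nA=O(e^{-n\varepsilon(n)})$ for a regular rate $\varepsilon$ such that $\sum_j\varepsilon(\tau_j)=\infty$.
\end{enumerate}
Then there are constants $c,C,\kappa>0$ for which the following hold.
\begin{enumerate}
\item[(i)] $Z_A$ is the support of a maximising measure.
\item[(ii)] An invariant measure $\mu$ is maximising if and only if $\mu(Z_A)=1$.
\item[(iii)] If $x\in Z_A$ is recurrent, then $\limsup_n\varrho^{-n}\rho\big(\cL_A((x|n)^\infty,n)\big)=1$.
\item[(iv)] For all $x\in Z_A$ and $n\ge1$,
\[\sup_{y\in\Sigma}\|\cL_A((x|n)y,n)\|\ge c\varrho^n,\qquad \|\cL_A(x,n)\|\ge\frac{c\varrho^n}{(\log(n+2))^{2\kappa}}.\]
If an operator norm satisfies $\vvv A(y)\vvv\le\varrho$ for all $y$, then $\vvv\cL_A(x,n)\vvv=\varrho^n$.
\item[(v)] If $x$ is weakly extremal, then $\frac1n\sum_{k<n}\operatorname{dist}(\sigma^kx,Z_A)\to0$ in any compatible metric.
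\item[(vi)] $\|\cL_A(x,n)\|\le Cn^\kappa\varrho^n$ for all $x\in\Sigma$ and $n\ge1$.
\end{enumerate}
\end{theorem}

If $A(x)$ depends only on $x_1$, then (a) holds and $\cL_A((x|n)y,n)=\cL_A(x,n)$ for every $y$. In that case (i)--(v) give all of \cite[Theorem 2.3]{Mo}. The next theorem is a converse.

\begin{theorem}\label{sharp}
Assume that either
\begin{enumerate}
\item[(a)] $\cI$ is a Cantor set, and $\omega$ is a positive nonincreasing sequence with $\limsup_n\omega(n)^{1/n}=1$, or
\item[(b)] $\cI$ is finite with at least two elements, and $\omega(n)=e^{-n\varepsilon(n)}$, where $\varepsilon$ is positive and nonincreasing and $\sum_j\varepsilon(\tau_j)<\infty$.
\end{enumerate}
Then there is a continuous $A\colon\Sigma\to[0,\infty)$ with $\varrho(A)>0$ and $\var_nA=O(\omega(n))$ such that $Z_A$ carries an invariant measure which is not maximising.
\end{theorem}

For example, let $\log^*n:=\min\{j\ge1\colon\tau_j\ge n\}$ and $s\geq0$. Over a finite alphabet with at least two symbols, the structure theorem holds for all cocycles satisfying
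\[\var_nA=O\big(\exp(-n/(\log^*n)^s)\big)\]
if and only if $s\le1$. Some loss in the pointwise bound in (iv) is also unavoidable:

\begin{proposition}\label{notstrong}
There is a map $A\colon\{1,2,3,4\}^{\mathbb N}\to\Mat_2(\mathbb R)$ with $\var_nA=O(2^{-n})$ and $\varrho(A)=1$ such that some point of $Z_A$ is not strongly extremal.
\end{proposition}

\emph{Remark.} The examples in Theorem~\ref{sharp} take the value zero, and we do not determine the optimal regularity within the smaller class of invertible cocycles. Unlike \cite{BG}, we treat only one-sided shifts.

\emph{Remark.} The plan of the proof, a block triangularisation with product bounded blocks followed by the use of extremal norms, is that of \cite{Mo}, and it goes back to \cite{Ba,RS}. Here it is carried out for transfer operators on a space of functions. Obtaining invariant subspaces from limits of normalised long products is an idea of V.~S.~Shulman and Yu.~V.~Turovskii \cite{ST}. Their method uses a gap between the essential and the joint spectral radius, which subexponential variations do not provide. Proposition~\ref{stab} is our substitute for that gap.

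Section~\ref{prep} contains the preparatory results, and the three statements above are proved in \S\ref{pfs}.

\section{Preliminaries to the proof of Theorem \ref{struc}}\label{prep}

Throughout this section $A$ satisfies the hypotheses of Theorem~\ref{struc}. We normalise so that $\varrho(A)=1$. Identifying $\mathbb C^d$ with $\mathbb R^{2d}$ changes neither norms nor spectral radii, so we also assume that $A$ is real. Write $\cL:=\cL_A$ and
\[a_n:=\max_{0\le k\le n}\sup_x\|\cL(x,k)\|.\]
This sequence is nondecreasing and submultiplicative, with $a_n\ge1$ and $a_n^{1/n}\to1$. The letters $c,C$ denote positive constants whose values may change.

\subsection{A first bound on the growth of products}
We begin by showing that $a_n$ grows much more slowly than the variations decay.

\begin{proposition}\label{scales}
There are a concave increasing function $\psi$ on $[0,\infty)$ with $\psi(0)=0$, $\psi(n)=o(n)$ and $\var_nA=O(e^{-40\psi(n)})$, and powers of two $4\le m_1<m_2<\cdots$, such that the numbers
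\[\gamma_i:=\frac{\log(m_ia_{m_i})}{m_i},\qquad\eta_i:=\left(\frac{\gamma_im_{i+1}}{\psi(m_{i+1})}\right)^{\frac12}\]
satisfy $\sum_i\eta_i<\infty$.
\end{proposition}

The proof needs a finite-time closing lemma. It uses times of the kind introduced by V.~A.~Pliss \cite{Pl}; for related closing arguments see \cite{Ka,Mo2}.

\begin{lemma}\label{closing}
Let $\cI$ be finite and $\varepsilon$ a regular rate. Let $B\colon\Sigma\to\Mat_{d'}(\mathbb R)$ satisfy $\varrho(B)\le1$ and $\var_nB=O(e^{-n\varepsilon(n)})$. Then the following holds for all large $j$, with $k:=\tau_j$ and $N:=\tau_{j+2}$. If $k^{-1/2}\le\alpha\le1$, $10\alpha\le\min\{\beta,\varepsilon(2N)\}$, and
\[\sup_x\|\cL_B(x,k)\|\le e^{\beta k},\qquad\sup_x\|\wedge^2\cL_B(x,k)\|\le e^{(2\beta-10\alpha)k},\]
then $\sup_x\|\cL_B(x,N)\|\le e^{(\beta-\alpha)N}$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails at $x$. Put $Q:=N/k$, $\delta:=e^{-\alpha k}\le\frac12$ and $B_q:=e^{-\beta k}\cL_B(\sigma^{qk}x,k)$. Then $\|B_q\|\le1$ and $\|\wedge^2B_q\|\le\delta^{10}$, and there are vectors $v_{q+1}=B_qv_q$ with $\|v_Q\|>\delta^Q\|v_0\|$.

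The nonnegative numbers $\log(\|v_q\|/\|v_{q+1}\|)$, $0\le q<Q$, have sum less than $Q\alpha k$. Disjoint intervals on which their average exceeds $4\alpha k$ therefore have total length at most $Q/4$. Covering greedily from each end, we find at least $Q/2$ indices $q$ such that
\begin{equation}\label{pliss}
\|v_{q+l}\|\ge\delta^{4l}\|v_q\|\quad(0\le l\le Q-q),\qquad\|v_q\|\ge\delta^{4l}\|v_{q-l}\|\quad(0\le l\le q).
\end{equation}
For large $k$ we have $Q/2>e^{Ck^2}$. Hence two of these indices have the same word $(\sigma^{qk}x)|k^2$, and have unit vectors $v_q/\|v_q\|$ within $e^{-k^2}$ of each other. After shifting and rescaling, these indices are $0$ and $r\geq1$, and $\|v_0\|=1$.

Let $P_l:=B_{l-1}\cdots B_0$. For a unit vector $u$ write $P_lu=c_lv_l+u_l$ with $u_l\perp v_l$. Then $\|u_l\|\,\|v_l\|\le\delta^{10l}$, so \eqref{pliss} gives $\|u_l\|\le\|v_l\|$ and $|c_{l+1}-c_l|\le\|u_l\|/\|v_{l+1}\|\le\delta^{2l-4}$. As $|c_0|\leq1$, it follows that
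\[\|P_l\|\le4\delta^{-4}\|v_l\|\qquad(0\le l\le r).\]

The periodic point $p:=(x|rk)^\infty$ agrees with $x$ in the first $rk+k^2$ places. Define $B_q'$ and $P_l'$ using $p$ in place of $x$. Then $\|B_q'\|\le1$, and $\|B'_{r-l}-B_{r-l}\|\le e^{Ck}\delta^{10(k+l-1)}$ for $1\le l\le r$. Telescoping, and using \eqref{pliss} at $q=r$, we obtain
\[\|P_r'-P_r\|\le\sum_{l=1}^re^{Ck}\delta^{10(k+l-1)}\,4\delta^{-4-4l}\|v_r\|\le e^{C'k-10k^{3/2}}\|v_r\|.\]
Thus $X:=P_r'/\|v_r\|$ satisfies $\|X\|\le e^{Ck}$ and $\|Xv_0-v_0\|\le e^{-k^{3/2}}$. For large $k$ this gives $|\det(X-I)|<2^{-d'}$, and so $\rho(X)\ge\frac12$. But then $\rho(\cL_B(p,rk))\ge\frac12e^{\beta rk}\delta^{4r}\ge\frac12\delta^{-6r}>1$, contradicting $\varrho(B)\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{scales}]
In case (a), choose the $m_i$ so that $\gamma_i\le4^{-i}$, and give $\psi$ slope $\theta/(40i)$ on $(m_{i-1},m_i)$, where $m_0:=0$.

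In case (b) we may assume that $\varepsilon(n)\to0$, since otherwise (a) holds. Put
\[\theta_j:=\varepsilon(\tau_j),\qquad g_j:=\max\Big\{2^{-j},\ \tau_j^{-1}\log\sup_x\|\cL(x,\tau_j)\|\Big\},\]
and note that $\theta_{j+1}/\theta_j\to1$. Fix a large $j$ and let $b:=\min\{g_j,\theta_{j+2d+1}\}$, so that $2^{-j}\le b\le1$. We claim that for $0\le i\le d$ and $p:=d+1-i$,
\[\sup_x\|\wedge^p\cL(x,\tau_{j+2i})\|\le\exp\big((pg_j-10^{-i}b)\tau_{j+2i}\big).\]
For $i=0$ the left side is zero. To pass from $i-1$ to $i$, apply Lemma~\ref{closing} with $B=\wedge^pA$, $k=\tau_{j+2i-2}$, $\beta=pg_j$ and $\alpha=10^{-i}b$. Its hypothesis on second exterior powers follows from the identity $\|\wedge^2(\wedge^pX)\|=\|\wedge^{p-1}X\|\,\|\wedge^{p+1}X\|$. This proves the claim, and the case $i=d$ gives
\[g_{j+2d}\le g_j-10^{-d}\min\{g_j,\theta_{j+2d+1}\}\]
for all large $j$.

By monotonicity, $\sum\theta_j$ diverges along every residue class modulo $2d$. Each class therefore contains arbitrarily large $j$ with $g_j\le\theta_{j+2d+1}$. For such $j$, if large enough, $g_{j+2d}\le(1-10^{-d})g_j\le\theta_{j+4d+1}$, so the inequality persists. Hence $g_j$ decays exponentially in $j$.

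Let $m_i:=\tau_{i+1}$, and give $\psi$ slope $\varepsilon(n)/80$ on $(n-1,n)$. Regularity gives $n\varepsilon(n)\ge\sqrt n$ for large $n$, and also
\[n\varepsilon(n)\le80\psi(n)\le\varepsilon(1)\lceil\log_2n\rceil+n\varepsilon(\lceil\log_2n\rceil)\le2n\varepsilon(n).\]
Since $a_{m_i}\le a_1^{\tau_i}e^{g_im_i}$, the sequence $\gamma_i$ decays exponentially. So does $\eta_i^2\le80\gamma_i/\theta_{i+2}$.
\end{proof}

We fix these objects from now on. By concavity $\psi$ is subadditive, and
\begin{equation}\label{conc}
\gamma_i\min\{n,m_{i+1}\}\le\eta_i^2\psi(n)\qquad(n\ge0).
\end{equation}
For $m_i\le n<m_{i+1}$ we have $\log(na_n)\le2n\gamma_i$. Therefore
\begin{equation}\label{slow}
\log(na_n)=o(\psi(n)).
\end{equation}
We shall use \eqref{slow} freely to absorb powers of $n$ and $a_n$ into $e^{c\psi(n)}$.

\subsection{Transfer operators}
Let $D_0$ be a compatible metric on $\Sigma$, and define $D$ by
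\[D(y,y')^{20}:=c\Big(D_0(y,y')+\sup_{|w|\ge1}e^{20\psi(|w|)}\|A(wy)-A(wy')\|\Big),\]
with $c$ chosen so that $D\le1$. The terms in the supremum tend to zero uniformly as $|w|\to\infty$, so $D$ is a continuous metric. Let $E_0:=C(\Sigma,\mathbb R^d)$, with the uniform norm $\|\cdot\|_0$. For $1\le s\le10$ put
\[[v]_{k,s}:=\sup_{|w|=k,\ y\ne y'}\frac{\|\cL(wy,k)(v(wy)-v(wy'))\|}{D(y,y')^s},\qquad\|v\|_s:=\|v\|_0+\sup_{k\ge0}e^{s\psi(k)}[v]_{k,s},\]
and let $E_s$ be the Banach space on which $\|\cdot\|_s$ is finite. These norms increase with $s$. We write $\|\cdot\|_{s\to s'}$ for the norm of an operator from $E_s$ to $E_{s'}$.

The numerator in $[v]_{k,s}$ is at most $2a_k\|v\|_0$, and also at most $\|v\|_3e^{-3\psi(k)}D(y,y')^3$. A weighted geometric mean of the two bounds gives
\begin{equation}\label{interp}
\|v\|_2\le C\|v\|_0^{1/4}\|v\|_3^{3/4}.
\end{equation}
The unit ball of $E_1$ is equicontinuous, so by \eqref{interp} the closed unit ball of $E_3$ is compact in $E_2$.

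For a word $h$ of length $n\ge0$ define $(L_hv)(y):=\cL(hy,n)v(hy)$, so that $L_{hh'}=L_{h'}L_h$. For a single symbol $i$, adding and subtracting $A(iwy)v(iwy')$ shows that
\[[L_iv]_{k,s}\le[v]_{k+1,s}+Ca_ke^{-20\psi(k+1)}\|v\|_0.\]
By iteration,
\begin{equation}\label{LY}
\begin{split}
[L_hv]_{k,s}&\le[v]_{k+n,s}+C\sum_{l=1}^ne^{-19\psi(k+l)}\|L_{h|(n-l)}v\|_0\\
&\le[v]_{k+n,s}+Ca_ne^{-10\psi(k)}\|v\|_0.
\end{split}
\end{equation}
In particular $\|L_h\|_{s\to s}\le Ca_n$. On $\cI^n$ the map $h\mapsto L_h$ is continuous for $\|\cdot\|_{1\to0}$ by equicontinuity, and hence for $\|\cdot\|_{3\to2}$ by \eqref{interp}. Finally, replacing $v((x|n)y)$ by $v(x)$ and telescoping $\cL((x|n)y,n)-\cL(x,n)$ gives, for every $x\in\Sigma$,
\begin{equation}\label{local}
\|L_{x|n}v\|_0\le[v]_{n,1}+C\sum_{l=0}^ne^{-19\psi(l)}\|\cL(x,n-l)v(x)\|.
\end{equation}

Let $\cR$ be the set of operators which are bounded on each of $E_0$, $E_2$, $E_3$ and are limits, in $\|\cdot\|_{3\to2}$, of linear combinations of the $L_h$. This is an algebra: in the inequality
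\[\|RR'-PP'\|_{3\to2}\le\|R\|_{2\to2}\|R'-P'\|_{3\to2}+\|R-P\|_{3\to2}\|P'\|_{3\to3}\]
one chooses $P'$ first and then $P$.

The second main result of this section makes all products of transfer operators decay by means of corrections of finite rank. The corrections lie in $\cR$, and this will allow us to pass to invariant subspaces and quotients.

\begin{proposition}\label{stab}
There exist $M\ge1$, a finite set $\cK\subset\cR$ of operators of finite rank, and decompositions $L_h=T_h+R_h$ for $h\in\cI^M$, with the following properties. Each $R_h$ lies in the two-sided ideal of $\cR$ generated by $\cK$, and $\sup_h\|R_h\|_{0\to4}<\infty$. If $w=h^1\cdots h^qu$ with $|h^p|=M$ and $|u|<M$, then $T_w:=L_uT_{h^q}\cdots T_{h^1}$ satisfies
\begin{equation}\label{decay}
\|T_w\|_{2\to2}\le C,\qquad\|T_w\|_{s+1\to s}\le C(1+|w|)^{-2}\quad(s=1,2,3).
\end{equation}
\end{proposition}

The proof requires two lemmas. Call a word $h$ of even length $m$ \emph{good} if, with $h'$ denoting its first half, there is an operator $K\in\cR$ of finite rank such that
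\begin{equation}\label{good}
\|K\|_{0\to10}\le e^{\psi(m)},\qquad\|L_{h'}-K\|_{1\to0}<e^{-\psi(m)/5}.
\end{equation}
The same $K$ then serves for all words near $h$. Let $O_j$ be the open set of $x\in\Sigma$ such that every subword of $x|2m_j$ of length $m_j$ is good.

\begin{lemma}\label{typical}
For every invariant measure $\mu$ we have $\mu(O_j)\to1$.
\end{lemma}

\begin{proof}
It suffices to show, for ergodic $\mu$, that almost every point lies in $O_j$ for all large $j$. We pass to the natural extension on $\cI^{\mathbb Z}$, and write $z^+:=(z_k)_{k\ge1}$ and $A(z):=A(z^+)$.

By the semi-invertible Oseledets theorem of G.~Froyland, S.~Lloyd and A.~Quas \cite{FLQ}, a bounded measurable matrix cocycle over an invertible ergodic base has a measurable equivariant splitting into subspaces, on each of which all nonzero vectors have the same Lyapunov exponent. Thus $\mathbb R^d=U(z)\oplus S(z)$ almost everywhere, where all exponents on $U$ are zero and all exponents on $S$ are negative. If $\mu$ is not maximising then $U=\{0\}$; in that case put $K_z:=0$ and omit Steps 1 and 3. Let $\Pi_z$ be the projection onto $U(z)$ along $S(z)$. Let $P(z,n)\colon U(z)\to U(\sigma^nz)$ be the restriction of $\cL(z,n)$, which is invertible.

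\emph{Step 1.} We show that almost everywhere
\begin{equation}\label{temper}
\|P(z,n)^{-1}\|+\|P(\sigma^{-n}z,n)^{-1}\|\le e^{o(\psi(n))}.
\end{equation}
The additive cocycle $J_n:=\log|\det P(\cdot,n)|$ is at most $d\log a_n$, and has integral zero because the exponents on $U$ vanish. So $d\gamma_im_i-J_{m_i}$ is nonnegative with integral $d\gamma_im_i$. By the maximal ergodic inequality for $\sigma^{m_i}$, outside a set of measure at most $\eta_i$ we have
\[J_{qm_i}\ge-dqm_i\gamma_i/\eta_i\qquad\text{for all }q\ge1.\]
By the Borel--Cantelli lemma, at almost every point this holds for all large $i$. For $m_i\le n<m_{i+1}$ take $q=\lceil n/m_i\rceil$. Then \eqref{conc} gives $J_n\ge-2d\eta_i\psi(n)-d\log a_n$. Since $\|P(z,n)^{-1}\|\le a_n^de^{-J_n(z)}$, this bounds the first term in \eqref{temper}. The second is handled in the same way using $\sigma^{-m_i}$.

\emph{Step 2.} We construct projections $K_z$, using a version of the usual formula for unstable holonomies (see \cite{BG}). For $e\in U(z)$ let $e_n:=P(\sigma^{-n}z,n)^{-1}e$, regarded as a constant function, and put
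\[H_ze:=\lim_{n\to\infty}L_{z_{1-n}\cdots z_0}e_n.\]
Consecutive terms differ in $E_0$ by at most $a_n\|e_n\|\var_nA$, so the limit exists by \eqref{temper}. It satisfies
\begin{equation}\label{equiv}
(H_ze)(z^+)=e,\qquad L_{z_1}H_ze=H_{\sigma z}A(z)e.
\end{equation}
By \eqref{local} and \eqref{temper}, for $1\le l\le n$,
\[\|L_{z_{1-n}\cdots z_{-l}}e_n\|_0\le C\sum_{i\ge0}e^{-19\psi(i)}\|e_{l+i}\|\le C_ze^{\psi(l)}\|e\|.\]
Substituting into the first line of \eqref{LY} and letting $n\to\infty$ shows that $H_ze\in E_{10}$. Define $K_zv:=H_z\Pi_zv(z^+)$.

By Lusin's theorem there is a compact set $\Lambda$ of positive measure on which $\Pi_z$ and $H_z\Pi_z\in C(\Sigma,\Mat_d(\mathbb R))$ depend continuously on $z$, and on which
\[\|K_z\|_{0\to10}\le C,\qquad\|\cL(z,n)(I-\Pi_z)\|\le Ce^{-\psi(n)}\quad(n\ge0).\]
The last bound uses $\psi(n)=o(n)$. Since $(v-K_zv)(z^+)=(I-\Pi_z)v(z^+)$, inequality \eqref{local} gives
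\begin{equation}\label{kill}
\|L_{z_1\cdots z_n}(I-K_z)\|_{1\to0}\le Ce^{-\psi(n)}\qquad(z\in\Lambda).
\end{equation}
For $z',z''\in\Lambda$ define $\Theta\colon U(z')\to U(z'')$ by $\Theta e:=\Pi_{z''}(H_{z'}e)(z''^+)$. This is the identity when $z'=z''$. After shrinking $\Lambda$ we may therefore assume that $\|\Theta e-e\|\le\frac12\|e\|$ for all $z',z''\in\Lambda$ and $e\in U(z')$.

\emph{Step 3.} We show that $K_z\in\cR$ for almost every $z\in\Lambda$. Call a sequence of operators $X_n$ \emph{moderate} if $\|X_n\|_{0\to0}+\|X_n\|_{3\to3}\le e^{o(\psi(n))}$, and \emph{negligible} if in addition $\|X_n\|_{3\to0}=O(e^{-c\psi(n)})$ for some $c>0$. The negligible sequences form a two-sided ideal in the algebra of moderate sequences. By \eqref{interp} they tend to zero in $\|\cdot\|_{3\to2}$.

By Birkhoff's theorem, for almost every $z\in\Lambda$ and all large $n$ there are $n',n''\in[n,2n]$ such that $z':=\sigma^{n'}z$ and $z'':=\sigma^{-n''}z$ lie in $\Lambda$. Put $u':=z_1\cdots z_{n'}$, $u'':=z_{1-n''}\cdots z_0$ and $X_n:=L_{u''}L_{u'}$. By \eqref{kill}, $X_n$ differs negligibly from $X_n':=L_{u''}K_{z''}L_{u'}K_z$. By \eqref{equiv},
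\[X_n'v=H_zG_n\Pi_zv(z^+),\qquad\text{where }G_n:=P(z'',n'')\,\Theta\,P(z,n'),\]
and $\|G_n^{\pm1}\|\le e^{o(\psi(n))}$ by \eqref{temper}. Let $\chi_n$ be the characteristic polynomial of $G_n$, and put $Q_n:=1-\chi_n/\chi_n(0)$. The coefficients of $Q_n$ are bounded by $e^{o(\psi(n))}$, and $Q_n(0)=0$ and $Q_n(G_n)=I$. Hence $Q_n(X_n')=K_z$. It follows that $Q_n(X_n)-K_z$ is negligible, so $K_z\in\cR$.

\emph{Step 4.} Let $\Lambda':=\{z\in\Lambda\colon K_z\in\cR\}$. Almost every orbit visits $\Lambda'$ with positive limiting frequency, so the gaps between its visits up to time $2m$ are $o(m)$. Thus for almost every $x$ and all large $m=m_j$, the first half of each subword of $x|2m$ of length $m$ has the form $u\,z_1\cdots z_n$ with $z\in\Lambda'$ and $n\ge m/4$. Put $K:=L_{z_1\cdots z_n}K_zL_u$. The two norms in \eqref{good} are then at most $Ca_m^2$ and $Ca_me^{-\psi(m)/4}$ respectively, by \eqref{kill}. So the subword is good when $m$ is large.
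\end{proof}

The next lemma selects good subwords in such a way that the growth between them can be paid for at nearby places. Write $\zeta_j:=\sum_{i\ge j}\eta_i$.

\begin{lemma}\label{cut}
For every $j_0$ there is $J>j_0$ such that every word of length $M:=m_J$ can be cut into consecutive pieces, called \emph{marked} or \emph{free}, as follows. All pieces have lengths in $\{m_i\colon j_0\le i<J\}$, and the marked pieces are good. There are continuous piecewise linear functions $\Phi_i$ on $[0,M]$, for $j_0\le i<J$, which vanish at $0$ and $M$ and satisfy $|\Phi_i|\le\gamma_im_{i+1}$ and $\Phi_i'\ge-\gamma_i/\eta_i$. Their sum has slope $\gamma_i$ on every free piece of length $m_i$.
\end{lemma}

\begin{proof}
An \emph{$i$-block} is a subword occupying an interval $(qm_i,(q+1)m_i]$. We claim that for some $J$, every word of length $m_J$ admits $j\in[j_0,J)$ such that more than a proportion $\zeta_j$ of its $j$-blocks are good. If not, then for each $J$ extend an offending word to a point $x\in\Sigma$, and let $\mu_J:=m_J^{-1}\sum_{t<m_J}\delta_{\sigma^tx}$. If $\sigma^tx\in O_j$, then the first $j$-block after position $t$ is good. Hence $\mu_J(O_j)\le\zeta_j+m_j/m_J$. Any limit point $\mu$ of $(\mu_J)$ is invariant, and satisfies $\mu(O_j)\le\zeta_j$ for all $j\ge j_0$ because $O_j$ is open. This contradicts Lemma~\ref{typical}.

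Given a word and such a $j$, mark its good $j$-blocks. Then, for $i=j,\ldots,J-1$ in turn, erase all marks in each $(i+1)$-block in which the remaining marked blocks fill a proportion less than $\eta_i$. This erases a proportion at most $\zeta_j$ of the word, so some marks survive. At the end, each $(i+1)$-block containing a mark is marked in proportion at least $\eta_i$.

The free pieces are the maximal $i$-blocks, $j\le i<J$, which contain no mark. Give $\Phi_i$ slope $\gamma_i$ on free pieces of length $m_i$, and slope zero on other free pieces. On the marked pieces of each $(i+1)$-block give it the constant slope which makes its total change over that block zero. This is possible with slope at least $-\gamma_i/\eta_i$, because every free $i$-block lies in an $(i+1)$-block containing a mark. For $i<j$ take $\Phi_i=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
Say that an operator $T$ attached to a word of length $m$ has \emph{size} at most $N$ if, for $s=1,2,3$, $v\in E_s$ and $k\ge0$,
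\[\|Tv\|_0\le N\|v\|_1,\qquad[Tv]_{k,s}\le[v]_{k+m,s}+Ne^{-5\psi(k)}\|v\|_1.\]
To a free piece $h$ of length $m$ we attach $L_h$, which has size at most $Ca_m$ by \eqref{LY}. To a marked piece with halves $h',h''$ we attach $T:=L_{h''}(L_{h'}-K)$, with $K$ as in \eqref{good}. Then $\|Tv\|_0\le a_me^{-\psi(m)/5}\|v\|_1$, and two applications of \eqref{LY} give
\[[Tv]_{k,s}\le[v]_{k+m,s}+\Big((Ca_m+e^{\psi(m)})e^{-10\psi(k+m/2)}+Ca_me^{-10\psi(k)-\psi(m)/5}\Big)\|v\|_1.\]
Since $10\psi(k+m/2)\ge5\psi(k)+\frac52\psi(m)$, this operator has size at most $e^{-\psi(m)/6}$ when $m$ is large.

Let $\delta^{-1}:=16\sum_{l\ge0}(1+l)^2e^{-\psi(l)}$. Choose $j_0$ so that $2\zeta_{j_0}\le\frac17$ and so that, for $i\ge j_0$, free and marked pieces of length $m_i$ have sizes at most $\delta e^{\gamma_im_i}$ and $\delta e^{-\psi(m_i)/7}$ respectively. Apply Lemma~\ref{cut}. For $h\in\cI^M$ let $T_h$ be the composition of the operators attached to its pieces, and put $R_h:=L_h-T_h$.

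The same cutting and the same operators $K$ serve on a neighbourhood of $h$. By compactness we may therefore use only a finite set $\cK$ of operators $K$. By telescoping, $R_h$ is a sum of at most $M$ terms $L_uKT$, where $K\in\cK$, $|u|\le M$, and $T$ is a composition of at most $M$ attached operators. This proves the assertions about $R_h$.

It suffices to prove \eqref{decay} when $w$ is a concatenation of words of length $M$. Let $0=t_0<t_1<\cdots$ be the endpoints of its pieces. Concatenate the corresponding functions $\Phi_i$, and let $\Phi:=\sum_i\Phi_i$, which is bounded independently of $w$. By \eqref{conc},
\begin{equation}\label{drop}
\Phi(t)-\Phi(t+l)\le\sum_{i\ge j_0}\frac{2\gamma_i}{\eta_i}\min\{l,m_{i+1}\}\le\frac{\psi(l)}7.
\end{equation}
Consequently the $p$th piece, whether free or marked, has size at most $N_p:=\delta e^{\Phi(t_p)-\Phi(t_{p-1})}$.

Let $v_q$ be the image of $v$ under the first $q$ attached operators. Iterating the size inequality gives
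\[[v_q]_{k,s}\le[v]_{k+t_q,s}+\sum_{p=1}^qN_pe^{-5\psi(k+t_q-t_p)}\|v_{p-1}\|_1.\]
Hence, for $s=1,2,3$ and $s'\in\{s,s+1\}$,
\begin{equation}\label{renew}
\|v_q\|_s\le e^{-(s'-s)\psi(t_q)}\|v\|_{s'}+2\sum_{p=1}^qN_pe^{-2\psi(t_q-t_p)}\|v_{p-1}\|_1.
\end{equation}
Put $W(t):=e^{\Phi(t)}(1+t/M)^{-2}$. Then $N_pW(t_{p-1})\le4\delta W(t_p)$, and \eqref{drop} gives $W(t)\le(1+l)^2e^{\psi(l)}W(t+l)$. By the choice of $\delta$,
\[2\sum_{p=1}^qN_pe^{-2\psi(t_q-t_p)}W(t_{p-1})\le\tfrac12W(t_q).\]
Choose $C_0$, independent of $w$, with $e^{-\psi(t)}\le\frac12C_0W(t)$. Induction in \eqref{renew} with $(s,s')=(1,2)$ gives $\|v_q\|_1\le C_0W(t_q)\|v\|_2$. The last term of \eqref{renew} is therefore at most $C(1+t_q)^{-2}\|v\|_2$, and \eqref{decay} follows.
\end{proof}

\subsection{Triangularisation}
A \emph{subquotient} will mean a space $V=F/G$, with the quotient norm, where $G\subseteq F$ are closed $\cR$-invariant subspaces of $E_2$. It is \emph{product bounded} if $\sup_w\|L_w\|_V<\infty$. The last main result of this section is the following.

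\begin{proposition}\label{triang}
There is a finite chain $\{0\}=F_0\subset\cdots\subset F_r=E_2$ of closed $\cR$-invariant subspaces such that every $F_i/F_{i-1}$ is product bounded.
\end{proposition}

For $w=h^1\cdots h^qu$ as in Proposition~\ref{stab}, telescoping in the two possible orders gives
\begin{align}
L_w-T_w&=\sum_{p=1}^qT_{h^{p+1}\cdots h^qu}R_{h^p}L_{h^1\cdots h^{p-1}}\label{last}\\
&=\sum_{p=1}^qL_{h^{p+1}\cdots h^qu}R_{h^p}T_{h^1\cdots h^{p-1}}.\label{first}
\end{align}
All of these operators lie in $\cR$, and so act on any subquotient $V=F/G$. Let $\cC\subset V$ be the image of $\{v\in F\colon\|v\|_3\le1\}$, a compact convex symmetric set. By \eqref{last} and \eqref{decay} there is a constant $C_1$ such that
\begin{equation}\label{compact}
L_w\xi-T_w\xi\in\Big(C_1\max_{0\le t\le|w|}\|L_{w|t}\xi\|\Big)\cC\qquad(\xi\in V).
\end{equation}
Call $V$ \emph{active} if some element of $\cK$ acts nontrivially on it. If $V$ is not active, then every $R_h$ acts on it as zero.

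\begin{lemma}\label{split}
If a subquotient $V$ is not product bounded, then it has a closed $\cR$-invariant subspace $V'$ such that both $V'$ and $V/V'$ are active.
\end{lemma}

\begin{proof}
Let $b_n:=\sup_{|w|\le n}\|L_w\|_V$, so that $b_n\to\infty$ and $b_n\le Ca_n$. If $b_{2n}\ge cb_n^2$ held for all large $n$, then $b_n$ would grow exponentially. We may therefore fix a nonprincipal ultrafilter $\cU$ along which $b_{2n}/b_n^2\to0$.

Choose words $w_n$ with $|w_n|\le n$ and unit vectors $\xi_n$ such that $\|L_{w_n}\xi_n\|\ge b_n/2$. By \eqref{first} and \eqref{decay},
\[L_{w_n}\xi_n=\sum_{p\ge1}L_{w_{n,p}}\xi_{n,p}+O(1),\qquad|w_{n,p}|\le n,\quad\xi_{n,p}\in Cp^{-2}\cC,\]
where each $\xi_{n,p}$ lies in the range of some $R_h$, and absent terms are taken to be zero. By dominated convergence there is $p$ such that $\lim_\cU\|L_{w_{n,p}}\xi_{n,p}\|/b_n>0$. Fix this $p$, and define
\[\xi_*:=\lim_\cU\xi_{n,p},\qquad\nu(\xi):=\lim_\cU\|L_{w_{n,p}}\xi\|/b_n.\]
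Then $\nu$ is a continuous seminorm and $\nu(\xi_*)>0$.

Let $\Xi$ be the set of all vectors $\lim_\cU L_{u_n}\xi_*/b_n$ with $|u_n|\le n$. By \eqref{compact} and \eqref{decay} these limits exist and lie in a multiple of $\cC$. Taking $u_n=w_{n,p}$ shows that $\Xi\ne\{0\}$. Let $V'$ be the closed linear span of $\cR\Xi$.

For $\xi\in\Xi$ and any word $u$ we have $\nu(L_u\xi)\le b_{|u|}\|\xi_*\|\lim_\cU b_{2n}/b_n^2=0$. Since $\xi$ has a representative in $E_3$, the definition of $\cR$ gives $\nu(R\xi)=0$ for all $R\in\cR$. Thus $\nu$ vanishes on $V'$, and $\xi_*\notin V'$. Some $\xi_{n,p}$ therefore lies outside $V'$, so $V/V'$ is active.

Suppose that $V'$ is not active. Expand $L_{u_n}\xi_*/b_n$ by \eqref{last}, and index the terms by the number $j$ of blocks of length $M$ which follow $h^p$. The $j$th term has norm at most $C(1+j)^{-2}$. When present, it is a uniformly bounded operator vanishing on $V'$, applied to a vector $L_{u_n'}\xi_*/b_n$ with $|u_n'|\le n$. That vector converges along $\cU$ to an element of $V'$, so each term tends to zero. Also $T_{u_n}\xi_*/b_n\to0$. By dominated convergence $\Xi=\{0\}$, which is a contradiction.
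\end{proof}

\begin{proof}[Proof of Proposition \ref{triang}]
In a finite chain of closed $\cR$-invariant subspaces from $\{0\}$ to $E_2$, the number of active successive quotients is at most $\sum_{K\in\cK}\operatorname{rank}K$. Choose a chain for which this number is largest. By Lemma~\ref{split} all of its quotients are product bounded.
\end{proof}

\section{Proofs of main theorems}\label{pfs}

\begin{proof}[Proof of Theorem \ref{struc}]
We keep the normalisations of \S\ref{prep}. Parts (i) and (v) and the last sentence of (iv) need only continuity, and we recall the arguments of \cite{Mo}. If $(\mu_k)$ is dense in the set of maximising measures, then $\sum_k2^{-k}\mu_k$ is maximising and has support $Z_A$. This is (i). By \cite[Lemma A.6]{Mo}, every limit point of the empirical measures of a weakly extremal point is maximising, and integrating $\operatorname{dist}(\cdot,Z_A)$ gives (v). If $\vvv A(y)\vvv\le1$ for all $y$, then the continuous function $\log\vvv\cL(\cdot,n)\vvv\le0$ has nonnegative integral for every maximising measure, so it vanishes on $Z_A$.

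Let $V_i:=F_i/F_{i-1}$ be the quotients given by Proposition~\ref{triang}. To prove (vi), we show by induction on $i$ that $L_w$ has norm $O(n^{i-1})$ on $F_i$, where $n=|w|\geq1$. Given a unit vector $v_0\in F_i$, choose $v_t\in L_{w|t}v_0+F_{i-1}$ with $\|v_t\|_2\le C$. Then
\[L_wv_0=v_n+\sum_{t=1}^nL_{w_{t+1}\cdots w_n}(L_{w_t}v_{t-1}-v_t).\]
The bracketed vectors are bounded and lie in $F_{i-1}$, which completes the induction. Applying the case $i=r$ to constant functions gives (vi).

On $V_i$ define the equivalent norm $|\xi|:=\sup_w\|L_w\xi\|$, for which every $L_w$ has norm at most one. Let $\cC_i\subset V_i$ be the compact set $C_1\cC$, with $C_1$ and $\cC$ as in \eqref{compact}, and put
\[Y_i:=\{(x,\xi)\in\Sigma\times\cC_i\colon L_{x|n}\xi\in\cC_i\text{ and }|L_{x|n}\xi|=1\text{ for all }n\ge0\}.\]
This set is compact, and $(x,\xi)\mapsto(\sigma x,L_{x_1}\xi)$ maps it continuously into itself. Let $Z'$ be the union of the projections of the $Y_i$ to $\Sigma$.

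\emph{The inequalities in (iv) hold on $Z'$.} By \eqref{decay} we may fix $n_0$ such that $|T_w\xi|\le\frac12$ whenever $\xi\in\cC_i$ and $|w|=n_0$. For such $w$, \eqref{first} gives $\|L_w-T_w\|_{0\to2}\le C$. Hence if $(x,\xi)\in Y_i$, then every representative $v\in F_i$ of $\xi$ satisfies $1=|L_{x|n_0}\xi|\le\frac12+C\|v\|_0$, and so $\|v\|_0\ge c$. Now choose a representative $v$ with $\|v\|_3\le C_1$, and apply this observation to $(\sigma^nx,L_{x|n}\xi)$. We obtain
\[c\le\|L_{x|n}v\|_0\le C_1\sup_y\|\cL((x|n)y,n)\|,\]
which is the first inequality. Using it at time $n+k$ and telescoping gives
\[c\le a_k\big(\|\cL(x,n)\|+na_n^2\var_kA\big).\]
Under either hypothesis $\var_kA=O(e^{-\sqrt k})$. By (vi), the choice $k=\lceil C(\log(n+2))^2\rceil$ with $C$ large makes $a_kna_n^2\var_kA\le c/2$. Then $\|\cL(x,n)\|\ge c/(2a_k)$, which gives the second inequality.

\emph{The set $Z'$ contains $Z_A$.} Almost every ergodic component of a maximising measure is maximising, and $Z'$ is closed. It therefore suffices to prove that $\supp\mu\subseteq Z'$ for ergodic maximising $\mu$. In the notation of Lemma~\ref{typical} let
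\[U_i(z):=\{e\in U(z)\colon H_ze\in F_i\}.\]
By Lusin's theorem and \eqref{interp}, there are compact sets of measure arbitrarily close to one on which $\Pi_z$ and $H_z\Pi_z\colon\mathbb R^d\to E_2$ are continuous. On these sets $U_i$ has closed graph, which gives the measurability needed below.

By \eqref{equiv}, $A(z)$ maps $U_i(z)$ injectively into $U_i(\sigma z)$, so $\dim U_i$ is almost everywhere constant. As $U_0=\{0\}$ and $U_r=U\ne\{0\}$, there is a least $i\geq1$ with $U_i\ne\{0\}$. Then $|e|_z:=|H_ze+F_{i-1}|$ is a norm on $U_i(z)$. Let $\varphi_n(z)$ be the logarithm of the norm of $\cL(z,n)\colon U_i(z)\to U_i(\sigma^nz)$ with respect to these norms. This sequence is subadditive and nonpositive.

The exponents on $U$ are zero, and almost every orbit returns infinitely often to a set on which $|\cdot|_z\ge c\|\cdot\|$. Hence $\limsup\varphi_n/n=0$ almost everywhere. The subadditive ergodic theorem gives $\inf_n\frac1n\int\varphi_n\,d\mu=0$, so every $\varphi_n$ vanishes almost everywhere. Intersecting nested compact subsets of the unit sphere of $U_i(z)$, we find for almost every $z$ a vector $\xi=H_ze+F_{i-1}$ such that $\xi_n:=L_{z_1\cdots z_n}\xi$ satisfies $|\xi_n|=1$ for all $n\ge0$.

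Since $H_ze\in E_3$, \eqref{decay} and \eqref{compact} show that the distance from $\xi_n$ to $\cC_i$ tends to zero. So the sequence $(\sigma^nz^+,\xi_n)$ is precompact, and its limit points lie in $Y_i$. For almost every $z$, each point of $\supp\mu$ is a limit point of $(\sigma^nz^+)$. Thus $\supp\mu\subseteq Z'$.

This proves (iv). In particular every point of $Z_A$ is weakly extremal, and (ii) follows from the subadditive ergodic theorem.

\emph{Proof of (iii).} Let $x\in Z_A$ be recurrent, and choose $i$ such that the projection of $Y_i$ contains $x$. By Zorn's lemma there is a minimal closed forward-invariant subset of $Y_i$ whose projection contains $x$. Let $(x,\xi)$ be a point of this subset. Its $\omega$-limit set is closed and forward-invariant, and has $x$ in its projection, so it is the whole subset. Thus there are $n_k\to\infty$ such that $L_{w_k}\xi\to\xi$, where $w_k:=x|n_k$. As the $L_{w_k}$ have norm at most one, $L_{w_k}^l\xi\to\xi$ for every fixed $l$.

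Let $p_k:=w_k^\infty$, and let $\chi_k$ be the characteristic polynomial of $\cL(p_k,n_k)$. Its roots lie in the closed unit disc because $\varrho(A)=1$, so its coefficients are bounded. Let $v\in E_3$ represent $\xi$. By the Cayley--Hamilton theorem the function $\chi_k(L_{w_k})v$ vanishes at $p_k$, so \eqref{local} gives
\[\|L_{w_k}\chi_k(L_{w_k})v\|_0\le Ca_{n_k}^de^{-\psi(n_k)}.\]
The $E_3$-norm of the same function is at most $Ca_{n_k}^{d+1}$. By \eqref{interp}, $L_{w_k}\chi_k(L_{w_k})\xi\to0$, and therefore $\chi_k(1)\to0$. So $\cL(p_k,n_k)$ has an eigenvalue tending to $1$, which proves (iii).
\end{proof}

We turn to Theorem~\ref{sharp}. The examples use a hierarchy of markers, in the spirit of Robinson's tilings \cite{Ro}. Each marker inspects the symbols ahead of it, and so forces the next level of markers to appear. Since $A$ is small at a marker, the inspection has little effect on the variations of $A$.

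\begin{lemma}\label{markers}
Let $\cJ$ be a compact metric space, let $1\leq n_0<n_1<\cdots$ be integers, and let $\delta_j\in(0,\frac12]$ satisfy $\sum_jn_j^{-1}\log(1/\delta_j)<\infty$. Let $\cJ^{\mathbb N}=N_0\supseteq N_1\supseteq\cdots$ and $W_0,W_1,\ldots$ be clopen subsets of $\cJ^{\mathbb N}$ such that membership of $W_j$ and of $N_{j+1}$ depends only on the first $3n_j$ symbols. Let $X$ be the set of points whose forward orbits avoid every $N_j\setminus W_j$. Suppose that $X\ne\emptyset$, and that for all $x\in X$ and $j\geq0$ the set $\{t\colon\sigma^tx\in N_j\}$ eventually coincides with a residue class modulo $n_j$.

Then there is a continuous $A\colon(\cJ\times\{0,1,2\})^{\mathbb N}\to[0,\infty)$ with $\varrho(A)>0$ for which Theorem~\ref{struc}(ii) fails, and such that $\var_nA\le e\delta_j$ whenever $n\ge3n_{j-1}$.
\end{lemma}

\begin{proof}
Let $Y\subset\{0,1,2\}^{\mathbb N}$ be the closure of the union of the orbits of the sequences $(0^k(12^k)^k)^\infty$, $k\ge1$. Let $f(y)$ equal $-1$, $1$ or $0$ according as $y_1$ is $0$, $1$ or $2$. On the $k$th of these orbits $f$ has mean zero, and its Birkhoff sums of length $n$ are at most $\min\{k,1+n/(k+1)\}\le1+\sqrt n$. Hence $f$ has mean at most zero for every invariant measure on $Y$.

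Define $g_j(x,y):=1$ if $x\notin N_j$. If $x\in N_j\cap W_j$ and $y|3n_j$ occurs in $Y$, put $g_j(x,y):=\delta_j$. Otherwise put $g_j(x,y):=0$. Let
\[A(x,y):=e^{f(y)}\prod_{j\ge0}g_j(x,y).\]
The product converges uniformly because the $N_j$ are nested and $\delta_j\le\frac12$. The first $3n_{j-1}$ symbols determine $f$, the factors $g_0,\ldots,g_{j-1}$, and membership of $N_j$. Outside $N_j$ the remaining factors equal $1$, while on $N_j$ we have $0\le A\le e\delta_j$. This proves the bound on the variations.

Let $\mu$ be invariant with $\int\log A\,d\mu>-\infty$. For almost every $(x,y)$, the function $A$ is positive along the whole forward orbit. Then $x\in X$, and every sufficiently late subword of $y$ of length $2n_j$ occurs in $Y$. By invariance $\mu(X\times Y)=1$. Conversely, every invariant measure on $X\times Y$ gives mass $1/n_j$ to $\{x\in N_j\}$, and so satisfies
\[\int\log A\,d\mu=\int f\,d\mu+\sum_j\frac{\log\delta_j}{n_j}>-\infty.\]
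Thus $\varrho(A)>0$, and the maximising measures are the invariant measures on $X\times Y$ with $\int f\,d\mu=0$.

Let $\nu$ be any invariant measure on $X$. Its product with the measure on each of the above periodic orbits is maximising. The set $Z_A$ is closed, since Theorem~\ref{struc}(i) requires only continuity. It therefore contains $\supp\nu\times\{0^\infty\}$. But $\nu\times\delta_{0^\infty}$ is not maximising, because $f(0^\infty)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Since $\omega$ is nonincreasing and $\limsup\omega(n)^{1/n}=1$, we may choose powers of two $1=n_0<n_1<\cdots$ for which $\delta_j:=\min\{\frac12,\omega(3n_j)\}$ satisfies the summability hypothesis of Lemma~\ref{markers}. Let $\cJ$ be the ring of $2$-adic integers, and put
\[N_j:=\{x\colon x_1\equiv0\bmod n_j\},\qquad W_j:=\{x\colon x_{k+1}\equiv x_k+1\bmod n_{j+1}\text{ for }1\le k\le n_j\}.\]
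Then $(1,2,3,\ldots)\in X$. If $x\in X$ eventually visits $N_j$ every $n_j$ steps, then its entries eventually increase by one modulo $n_{j+1}$. The remaining hypothesis of the lemma follows by induction. Since $\cJ\times\{0,1,2\}$ is a Cantor set, this proves (a).

(b) Let $n_0:=4$ and $n_{j+1}:=n_j2^{n_j/2^{j+1}}$. By induction $n_j\ge4^{j+1}$, so $n_{j+1}\ge n_j2^{\sqrt{n_j}}\ge n_j^2$. Hence $n_{j+2}\ge2^{n_j}$, and therefore $\sum_j\varepsilon(n_j)<\infty$. Take $\delta_0:=\frac12$ and $\delta_j:=\frac12\exp(-3n_j\varepsilon(n_{j-1}))$ for $j\ge1$. The summability hypothesis holds, and $\delta_j\le\omega(n)$ for $3n_{j-1}\le n<3n_j$.

Let $\cJ:=(\mathbb Z/4\mathbb Z)\times\{0,1\}$, and define a sequence $s=(s_t)_{t\ge1}$ in $\cJ$ as follows. The first coordinate of $s_t$ is $t$ modulo $4$. If $t$ has $2$-adic valuation $j$, write $t=qn_j+(2l+1)2^j$ with $0\le l<n_j/2^{j+1}$. The second coordinate of $s_t$ is the coefficient of $2^l$ in the binary expansion of $q$.

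The word $s_t\cdots s_{t+2n_j-1}$ determines $t$ modulo $n_{j+1}$, which we call its \emph{phase}. Indeed, by induction it determines $t$ modulo $n_j$. We can therefore locate a complete block $(qn_j,(q+1)n_j]$ inside it, and read off $q$ modulo $n_{j+1}/n_j$.

Let $N_{j+1}$ be the set of $x$ such that $x|2n_j$ occurs in $s$ with phase zero, and let $W_j$ be the set of $x$ such that $x|3n_j$ occurs in $s$. The $N_j$ are nested, and $s\in X$. Suppose that $x\in X$ eventually visits $N_j$ every $n_j$ steps. Then all sufficiently late subwords of $x$ of length $2n_j+1$ occur in $s$. The phase therefore eventually increases by one at each step, and the visits to $N_{j+1}$ eventually form a residue class modulo $n_{j+1}$. Lemma~\ref{markers} now gives an example $A$ on $24$ symbols.

Finally we transfer the example to any finite alphabet containing $0$ and $1$. Construct $A$ with $56\varepsilon$ in place of $\varepsilon$, and encode its $i$th symbol by the word $110^i10^{25-i}$ of length $28$. In a concatenation of codewords, $11$ occurs exactly at the start of each codeword. Put $A'(x):=0$ unless $x|84$ occurs in such a concatenation. If it does occur, put $A'(x):=1$ when $x_1x_2\ne11$, and otherwise let $A'(x)$ be the value of $A$ at the decoded sequence, reading any non-codeword as the first symbol.

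For $n\ge84$ we have $\var_nA'\le\var_{\lfloor n/28\rfloor}A=O(\omega(n))$. Invariant measures with finite exponent for $A'$ are carried by the shifts of infinite concatenations, which form a tower of height $28$ over the original shift. Passing to this tower divides all exponents by $28$ and preserves inclusions between supports. So $A'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{notstrong}]
Put $A(x):=0$ unless $x_1x_2\in\{12,22,23,34,44,41\}$. Otherwise, according as $x_1=1,2,3,4$, let $A(x)$ be
\[\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\begin{pmatrix}1&-2^{-k}\\0&2^{-k}/k\end{pmatrix},\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix},\]
where $k\in\mathbb N\cup\{\infty\}$ is the number of consecutive $4$'s following $x_1$. Clearly $\var_nA=O(2^{-n})$.

Along the word $1\,2^n\,3\,4^k$, when it is followed by a $1$, the vector $(1,0)$ is sent successively to $(1,n)$, to $(1-n2^{-k},n2^{-k}/k)$, and to $(1,n2^{-k}/k)$. Hence every nonzero product along a word which begins and ends with $1$ equals the first of the four matrices. Products along words containing no $1$ grow at most quadratically. It follows that $\varrho(A)=1$, and that every periodic concatenation of words $1\,2^n\,3\,4^k$ lies in $Z_A$.

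Since $Z_A$ is closed, it contains the concatenation $x$ of the words $1\,2^{2^k}3\,4^k$ for $k=1,2,\ldots$. If $x_n$ is the $k$th occurrence of $3$ in $x$, then $\|\cL_A(x,n)\|=1/k$. So $x$ is not strongly extremal.
\end{proof}

\end{document}
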